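\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}^2_\nu}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\toep}{\mathfrak{T}(L^\infty)}
\newcommand{\Ber}{\widetilde{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hyp}{{}_2F_1}
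\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Summability of the $\alpha$-Berezin transform]{Summability of the $\alpha$-Berezin Transform and the Toeplitz Algebra of the Unit Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the approximation of an operator $S$ on a weighted Bergman space of the unit ball by the Toeplitz operators $T_{\Ber_\alpha(S)}$. It converges on the whole Schatten class $\cS^p$ if and only if $1<p<\infty$. On bounded operators the maps $S\mapsto T_{\Ber_\alpha(S)}$ have norm comparable to $\log\alpha$. Their logarithmic Riesz means of order $\delta$ are uniformly bounded if and only if $\delta>1$, and then they converge exactly on the Toeplitz algebra. This algebra is the closure of the domain of the invariant Laplacian. No approximation of this kind exists on an irreducible bounded symmetric domain of higher rank.
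\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quantum harmonic analysis (QHA) regards Toeplitz quantization and the Berezin transform as convolutions. On the Fock space this gives an approximate identity that recovers every element of the Toeplitz algebra from Toeplitz operators \cite{F19}. On the Bergman space the natural candidate is
\[
Q_\alpha(S)=T_{\Ber_\alpha(S)},\qquad \alpha\to\infty,
\]
where $\Ber_\alpha$ is the $\alpha$-Berezin transform of Su\'arez \cite{S04}, extended to the ball in \cite{NZZ06,BHV14}. Our goal is to determine in what sense $Q_\alpha(S)$ recovers $S$ when no symmetry is imposed on $S$.

Su\'arez asked whether $Q_\alpha(S)\to S$ in norm for every $S$ in the Toeplitz algebra $\toep$ \cite{S05}. This holds for Toeplitz operators and for the radial elements of $\toep$ \cite{S04,S05,BHV14}. Dawson, Dewage, Mitkovski and \'Olafsson \cite[Theorem 6.14]{DDMO24} characterized the radial Toeplitz algebra by this convergence. They also proved convergence, in operator and Schatten norms, for certain convolutions of functions with operators \cite[Theorem 6.11]{DDMO24}. The radial theory is extended to bounded symmetric domains in \cite{DDO26}; there, as in \cite{S08} for the disc, the radial algebra is also described through invariant differential operators. For the full algebra, Xia showed that Toeplitz operators are norm dense \cite{X15} (see also \cite{DM25,D25}) and identified it as an essential commutant \cite{X17}. Recently Mitkovski and Ouyang \cite{MO26} answered Su\'arez's question in the negative: on the disc there is a compact $S$ with $\sup_m\|Q_m(S)\|=\infty$. Their theorem gives no rate of growth and no substitute for the convergence.

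We show that the $Q_\alpha$ behave much like the partial sums of a Fourier series, in every dimension and for every standard weight. Their norms on bounded operators, and on the trace class, are comparable to $\log\alpha$ (Theorem~\ref{theo:norms}). In analogy with the theorem of M.~Riesz,
\[
\|Q_\alpha(S)-S\|_p\to0\quad\text{for every } S\in\cS^p\quad\Longleftrightarrow\quad 1<p<\infty
\]
(Theorem~\ref{theo:schatten}). Our main result is the analogue of Fej\'er's theorem. For $\delta>0$ and an integer $N\ge2$ consider the logarithmic Riesz mean
\begin{equation}\label{eq:riesz}
\Sigma_N^\delta(S)=\sum_{m=1}^{N-1}\Big[\Big(1-\frac{\log m}{\log N}\Big)^\delta-\Big(1-\frac{\log (m+1)}{\log N}\Big)^\delta\Big]\,T_{\Ber_m(S)},
\end{equation}
which is a single Toeplitz operator with bounded symbol. Theorem~\ref{theo:main} says that, for $\delta>1$,
\[
\toep=\{S\mid \Sigma_N^\delta(S)\to S\text{ in norm}\}=\overline{\Dom\Delta},
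\]
where $\Delta$ is the invariant Laplacian on operators, and that the first equality fails for every $\delta\le1$. This removes the radial hypothesis from the Berezin and Laplacian descriptions above. We also obtain a sharp Dini--Lipschitz test (Theorem~\ref{theo:dini}), which answers Su\'arez's question positively for all finite sums of finite products of Toeplitz operators. Finally, no summation method can work on an irreducible domain of higher rank (Theorem~\ref{theo:rank}).

The proofs attach a two-point kernel to each map on operators, and expand the kernel of $Q_\alpha$ in spherical functions. Several ideas come from the theory of Schur multipliers. The model for Section~\ref{sec:spherical} is the estimation of spherical functions as multipliers on rank-one groups \cite{CH89}. Hankel matrices are known to govern radial multipliers on trees \cite{HSS10}, and the critical Riesz order $1$ has a counterpart for hyperbolic groups \cite{MS17}. The endpoint argument in Appendix~\ref{sec:schur} is a dyadic version of an idea in \cite{CGPT23}.

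Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:kernels} introduces the kernels. In Section~\ref{sec:spherical} we estimate spherical functions, and in Section~\ref{sec:norms} the maps $Q_\alpha$ and their means. The approximation theorems are in Section~\ref{sec:approx}. Appendix~\ref{sec:schur} proves two facts about Schur multipliers on the sphere.

\section{Preliminaries}\label{sec:prelim}

Fix $n\ge1$ and a real number $\nu>n$. Let $dv$ be normalized volume on $\B^n$, and put
\[
d\lambda(z)=\frac{dv(z)}{(1-|z|^2)^{n+1}},\qquad c_\nu=\frac{\Gamma(\nu)}{n!\,\Gamma(\nu-n)}.
\]
The Bergman space $\cA$ consists of the holomorphic functions in $L^2(c_\nu(1-|z|^2)^\nu d\lambda)$. The unweighted case is $\nu=n+1$. The reproducing kernel is $K_w(z)=(1-\ip zw)^{-\nu}$, and $k_w=K_w/\|K_w\|$. The group $G=\mathrm{SU}(n,1)$ acts on $\cA$ by a projective unitary representation $\pi$, and $\pi(g)k_z$ is a unimodular multiple of $k_{g\cdot z}$.

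We write $\cS^p$ for the Schatten classes and $\cB=\cS^\infty$ for the bounded operators. Let $R_{z,w}h=\ip h{k_w}k_z$. The Toeplitz operator with symbol $a$ and the Berezin transform of $S$ are
\[
T_a=c_\nu\int a(x)R_{x,x}\,d\lambda(x),\qquad B(S)(z)=\ip{Sk_z}{k_z},
\]
and $\toep$ is the $C^*$-algebra generated by the $T_a$ with $a\in L^\infty(\B^n)$. A function that is holomorphic in $z$ and antiholomorphic in $w$ is determined by its values for $z=w$. We refer to this as \emph{polarization}. It shows that $B$ is injective.

The basic invariant of two points is
\[
X(z,w)=\frac{|1-\ip zw|^2}{(1-|z|^2)(1-|w|^2)}.
\]
It is $\cosh^2$ of the suitably normalized Bergman distance, and $|\ip{k_z}{k_w}|=X^{-\nu/2}$. We write $f*g$ for the composition of kernels with respect to $\lambda$, and also for the action of a kernel on a function.

Implied constants, and the constants $c,C>0$, depend only on $n$ and $\nu$, and on $p$ and $\delta$ where these occur. We often use Stirling's estimate $|\Gamma(x+iy)|\asymp(1+|y|)^{x-1/2}e^{-\pi|y|/2}$, valid for bounded $x$ away from the poles.

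\subsection{The $\alpha$-Berezin transform}
Let $\alpha\ge0$; throughout, $\mu=\nu+\alpha$. Let $\Phi_\alpha$ be the radial operator with $B(\Phi_\alpha)=(c_\mu/c_\nu)(1-|z|^2)^\mu$. Its eigenvalue on homogeneous polynomials of degree $k$ is $(c_\mu/c_\nu)(-\alpha)_k/(\nu)_k=O_\alpha(k^{-\mu})$, so $\Phi_\alpha\in\cS^1$. As in \cite{DDMO24}, set
\[
\Ber_\alpha(S)(g\cdot0)=(S*\Phi_\alpha)(g)=\Tr\big(S\pi(g)\Phi_\alpha\pi(g)^*\big),\qquad Q_\alpha(S)=T_{\Ber_\alpha(S)}.
\]
The map $Q_\alpha$ commutes with conjugation by $\pi(g)$. By the QHA Young inequalities \cite[Appendix A]{DDMO24}, it is bounded on every $\cS^p$ and weak$^*$ continuous on $\cB$. In particular it preserves compactness.

\subsection{The Laplacian of an operator}
The invariant Laplacian $\Delta=(1-|z|^2)\sum_{i,j}(\delta_{ij}-z_i\bar z_j)\partial_i\bar\partial_j$ satisfies
\begin{equation}\label{eq:lapX}
\Delta X^{-t}=t(t-n)X^{-t}-t^2X^{-t-1}.
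\end{equation}
Following Su\'arez, we say that $S\in\Dom\Delta$ if $\Delta B(S)$ is the Berezin transform of a bounded operator. That operator is denoted $\Delta S$. The following identities are known \cite{S08,BHV14,DDO26}; we recall the short proof.

\begin{lemma}\label{lem:basic}
Let $S\in\cB$.
\begin{enumerate}
\item $B(Q_\alpha S)=c_\mu X^{-\mu}*B(S)$. Hence the maps $Q_\alpha$ commute and fix the identity.
\item $Q_\alpha S\in\Dom\Delta$ and $\Delta Q_\alpha S=\mu(\mu-n)(Q_\alpha S-Q_{\alpha+1}S)$. If $S\in\Dom\Delta$, then $\Delta Q_\alpha S=Q_\alpha\Delta S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:BR}
\Ber_\alpha(R_{z,z})(x)=(c_\mu/c_\nu)X(x,z)^{-\mu}.
\end{equation}
So for $S=R_{z,z}$, statement (1) says that $X^{-\nu}*X^{-\mu}=X^{-\mu}*X^{-\nu}$. This holds because invariant kernels commute. The $R_{z,z}$ span a weak$^*$ dense subspace, which proves (1).

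The first part of (2) follows from (1), \eqref{eq:lapX} and $c_{\mu+1}/c_\mu=\mu/(\mu-n)$. For the second, $\Delta$ commutes with compactly supported invariant kernels. As $B(S)$ and $\Delta B(S)$ are bounded, we may pass to $X^{-\mu}$ in the sense of distributions.
\end{proof}

\section{Kernels of maps on operators}\label{sec:kernels}

In this section we turn estimates for maps on operators into estimates for functions of two points.

\subsection{Multiplier norms}
Let $\cC^p=\cS^p$ for $p<\infty$, and let $\cC^\infty$ be the space of compact operators. Write $p'=p/(p-1)$.

\begin{definition}
The \emph{kernel} of a bounded map $\Lambda:\cC^p\to\cS^p$ is $f_\Lambda(z,w)=\ip{\Lambda(R_{z,w})k_w}{k_z}$. For any function $f$ on $\B^n\times\B^n$, let $\|f\|_{(p)}$ be the supremum of $|\sum_i a_if(z_i,w_i)|$ over the finite sums for which $\sum_ia_iR_{z_i,w_i}\otimes R_{w_i,z_i}$ lies in the unit ball of the projective tensor product $\cC^p\widehat\otimes\,\cC^{p'}$.
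\end{definition}

\begin{lemma}\label{lem:norm}
We have $\|f\|_{(p)}<\infty$ if and only if $f=f_\Lambda$ for a bounded $\Lambda:\cC^p\to\cS^p$. In that case $\Lambda$ is unique and $\|\Lambda\|=\|f\|_{(p)}$. If $f$ is symmetric, then $\|f\|_{(p)}\le\|f\|_{(1)}=\|f\|_{(\infty)}$.
\end{lemma}

\begin{proof}
The maps $\Lambda$ form the dual of $\cC^p\widehat\otimes\,\cC^{p'}$, and $f_\Lambda(z,w)=\Tr(\Lambda(R_{z,w})R_{w,z})$. If $f_\Lambda=0$, then polarization in $z$ and in $w$ shows that $\ip{\Lambda(R_{z,w})k_{w'}}{k_{z'}}$ vanishes identically, so $\Lambda=0$. Hence the tensors $R_{z,w}\otimes R_{w,z}$ span a dense subspace, which gives the first two assertions. The last one follows by exchanging the two tensor factors and interpolating.
\end{proof}

Since $\|\cdot\|_{(p)}$ is a supremum of finitely supported functionals, it is lower semicontinuous under pointwise limits. For the same reason it obeys Minkowski's integral inequality and the three lines theorem. All identities between kernels below therefore need only be checked pointwise.

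For lower bounds we use the next lemma.

\begin{lemma}\label{lem:restrict}
Let $(z_i)$ be a finite family with $\sum_i|\ip h{k_{z_i}}|^2\le b\|h\|^2$ for all $h\in\cA$. Then the matrix $(f(z_i,z_j))$ has Schur multiplier norm at most $b^2\|f\|_{(\infty)}$.
\end{lemma}

\begin{proof}
We may assume $f=f_\Lambda$. Let $Je_i=k_{z_i}$, so that $\|J\|^2\le b$. Average
\[
A\mapsto DJ^*\Lambda(JDAD'J^*)JD'
\]
over independent diagonal sign matrices $D,D'$. The result is the Schur multiplier in question.
\end{proof}

By the submean value inequality, the hypothesis holds with $b$ depending only on the largest number of points $z_i$ in a Bergman ball of radius one.

\subsection{The kernel of $Q_\alpha$}
Let $d\gamma_a(x)=x^{a-1}e^{-x}dx/\Gamma(a)$ on $(0,\infty)$, and define
\[
\Theta(v)=\iint e^{-vxy}\,d\gamma_\nu(x)d\gamma_\nu(y)=\int(1+vx)^{-\nu}d\gamma_\nu(x),\qquad \theta_u=\Theta(e^{-u}X)\quad(u\in\R).
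\]
Since $\nu>1$, the first formula gives
\begin{equation}\label{eq:Theta}
0<\Theta(v)\le\min(1,C/v),\qquad 1-\Theta(v)\le\nu^2v,\qquad|v\Theta'(v)|\le1.
\end{equation}
It also shows that $\Theta$ has Mellin transform $\Gamma(t)\Gamma(\nu-t)^2/\Gamma(\nu)^2$. Hence, for $0<\varepsilon<\nu$,
\begin{equation}\label{eq:mellin}
\theta_u=\frac1{2\pi i}\int_{\Re t=\varepsilon}e^{ut}M_t\,dt,\qquad M_t=\Gamma(t)\frac{\Gamma(\nu-t)^2}{\Gamma(\nu)^2}X^{-t}.
\end{equation}

\begin{lemma}\label{lem:kernelQ}
For $\alpha\ge1$,
\[
f_{Q_\alpha}=a_\alpha\int\Theta(X/y)\,d\gamma_\alpha(y),\qquad a_\alpha=\frac{\Gamma(\alpha)\Gamma(\mu+\nu-n)}{\Gamma(\mu)\Gamma(\mu-n)}=1+O(1/\alpha).
\]
\end{lemma}

\begin{proof}
Both sides are $G$-invariant, so we take $w=0$. Polarizing \eqref{eq:BR} and expanding in power series, we get
\begin{align*}
f_{Q_\alpha}(z,0)&=c_\mu(1-|z|^2)^\nu\int\frac{(1-|x|^2)^{\mu+\nu}\,d\lambda(x)}{(1-\ip xz)^\mu(1-\ip zx)^\nu}\\
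&=\frac{c_\mu}{c_{\mu+\nu}}(1-|z|^2)^\nu\hyp(\nu,\mu;\mu+\nu;|z|^2)=\frac{c_\mu}{c_{\mu+\nu}}\hyp(\nu,\nu;\mu+\nu;1-X).
\end{align*}
The last step is Pfaff's transformation. On the other hand, substituting $v=x/y$ and using Euler's integral,
\[
\int\Theta(X/y)\,d\gamma_\alpha(y)=\frac{\Gamma(\mu)}{\Gamma(\nu)\Gamma(\alpha)}\int_0^\infty\frac{v^{\nu-1}\,dv}{(1+v)^\mu(1+Xv)^\nu}=\frac{\Gamma(\mu)^2}{\Gamma(\alpha)\Gamma(\mu+\nu)}\hyp(\nu,\nu;\mu+\nu;1-X).
\]
Comparing the constants finishes the proof.
\end{proof}

In view of \eqref{eq:mellin}, it remains to estimate the powers $X^{-t}$ near the imaginary axis.

\section{Spherical functions as multipliers}\label{sec:spherical}

Let $\sigma$ be the normalized measure on the sphere $\Sph=\partial\B^n$. For $\zeta\in\Sph$ put
\[
P_\zeta(z,w)=\frac{1-\ip zw}{(1-\ip z\zeta)(1-\ip\zeta w)},\qquad P_\zeta(z)=P_\zeta(z,z).
\]
The spherical functions of the ball, viewed as invariant kernels, are
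\[
\phi_s(z,w)=\int_\Sph P_\zeta(z)^sP_\zeta(w)^{n-s}d\sigma(\zeta)=\hyp(s,n-s;n;1-X).
\]
They satisfy $\phi_s=\phi_{n-s}$ and $\phi_0=1$, and $|\phi_s|\le1$ for $0\le\Re s\le n$.

\subsection{A decomposition over the boundary}
We use the Fourier--Laplace transform on the Siegel domain, with every boundary point in turn placed at infinity. Write
\[
P_\zeta(z,w)=q(z)+\overline{q(w)}-\ip{b(z)}{b(w)},\qquad q(z)=\frac1{1-\ip z\zeta}-\frac12,\qquad b(z)=\frac{z-\ip z\zeta\zeta}{1-\ip z\zeta}.
\]
Let $\cF$ be the Fock space over $\C^n$, with kernel vectors satisfying $\ip{\mathsf e_b}{\mathsf e_a}=e^{\ip ab}$. For $(\zeta,\xi)\in\Omega=\Sph\times(0,\infty)$ define
\[
\widehat{K_w}(\zeta,\xi)=\frac{\xi^{(\nu-1)/2}e^{-\xi\overline{q(w)}}}{\Gamma(\nu)^{1/2}(1-\ip\zeta w)^\nu}\;\mathsf e_{\sqrt\xi\,b(w)}\in\cF,
\]
and extend $h\mapsto\widehat h$ linearly to the span of the $K_w$. Then
\begin{equation}\label{eq:khat}
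\|\widehat{k_z}(\zeta,\xi)\|^2=\Gamma(\nu)^{-1}\xi^{\nu-1}P_\zeta(z)^\nu e^{-\xi P_\zeta(z)}.
\end{equation}
Put $d\fm=\frac{\Gamma(\nu)}{\Gamma(\nu-n)}\xi^{-n}d\xi\,d\sigma(\zeta)$. We have
\begin{equation}\label{eq:planch}
\int_0^\infty\|\widehat h(\zeta,\xi)\|^2d\xi=\|h\|^2\quad\text{for every }\zeta,\qquad\int_\Omega\|\widehat h\|^2d\fm=\|h\|^2.
\end{equation}
For $h=k_z$ these identities follow from \eqref{eq:khat} and $\int P_\zeta(z)^nd\sigma=1$, and polarization gives the general case. Thus $Vh=\widehat h$ extends to an isometry $V:\cA\to L^2(\Omega,\fm;\cF)$.

For $0\le\Re s<n/2$ define a kernel on $\Omega$ and a kernel on $\B^n$ by
\[
\kappa_s=\Big(\frac{\xi\xi'}{|1-\ip\zeta{\zeta'}|^2}\Big)^s,\qquad v_s(z,w)=\iint\kappa_s\,\|\widehat{k_z}(\zeta,\xi)\|^2\|\widehat{k_w}(\zeta',\xi')\|^2\,d\fm\,d\fm'.
\]

\begin{lemma}\label{lem:vs}
For $0\le\Re s<n/2$,
\[
\phi_s=\frac{\Gamma(\nu-n)^2}{\Gamma(\nu-n+s)^2}\,r_0(s)\,v_s,\qquad\text{where } r_0(s)=\frac{\Gamma(n-s)^2}{\Gamma(n)\Gamma(n-2s)}.
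\]
\end{lemma}

\begin{proof}
By \eqref{eq:khat}, the integrations in $\xi$ and $\xi'$ produce
\[
\frac{\Gamma(\nu-n+s)^2}{\Gamma(\nu-n)^2}P_\zeta(z)^{n-s}P_{\zeta'}(w)^{n-s}.
\]
Next,
\[
\int_\Sph\frac{P_{\zeta'}(w)^{n-s}}{|1-\ip\zeta{\zeta'}|^{2s}}\,d\sigma(\zeta')=\frac{P_\zeta(w)^s}{r_0(s)}.
\]
For $w=0$ this is Gauss's formula for $\hyp(s,s;n;1)$. The general case follows by changing variables with the involution that exchanges $0$ and $w$. Now integrate in $\zeta$.
\end{proof}

\subsection{Estimates for spherical functions}

\begin{proposition}\label{prop:spherical}
Let $y=\Im s$.
\begin{enumerate}
\item If $\Re s=n/2$, then $\|\phi_s\|_{(\infty)}\lesssim|\Gamma(\nu-s)|^{-2}$.
\item If $0<\Re s\le n/2$, then $\|\phi_s\|_{(\infty)}\lesssim\dfrac{|s|}{\Re s}(1+|y|)^Ce^{\pi|y|}$.
\item Let $1<p<\infty$, and let $U(\tau)$ be the Schur multiplier with symbol $\kappa_{i\tau}$ on $\cS^p(L^2(\Omega,\fm;\cF))$. Then $U$ is a strongly continuous group, $\|U(\tau)\|\lesssim(1+|\tau|)^C$, and $v_{i\tau}$ is the kernel of $S\mapsto V^*U(\tau)(VSV^*)V$.
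\end{enumerate}
\end{proposition}

\begin{proof}
(1) Define $J_\zeta h\in\cA$ by $\ip{J_\zeta h}{h'}=\int_0^\infty\xi^{-s}\ip{\widehat h(\zeta,\xi)}{\widehat{h'}(\zeta,\xi)}d\xi$. By \eqref{eq:planch},
\[
\|J_\zeta h\|^2\le\int_0^\infty\xi^{-n}\|\widehat h(\zeta,\xi)\|^2d\xi,\qquad\text{so}\qquad\int_\Sph\|J_\zeta h\|^2d\sigma\lesssim\|h\|^2.
\]
Hence the formula $\ip{\Lambda(S)h}{h'}=\int\ip{SJ_\zeta h}{J_\zeta h'}d\sigma$ defines a map of norm $\lesssim1$. We have $\ip{J_\zeta k_z}{k_z}=\Gamma(\nu-s)P_\zeta(z)^s/\Gamma(\nu)$ and $\bar s=n-s$. So $f_\Lambda=|\Gamma(\nu-s)|^2\phi_s/\Gamma(\nu)^2$.
\medskip

\noindent(2) First let $0<\varepsilon=\Re s\le n/4$, and put $\ell=2n+2$. The beta integral gives, for $x>0$,
\[
x^{-s}=\sum_{k\in\Z}16^{ks}\psi_s(16^kx),\qquad\psi_s(x)=\frac{(s)_{\ell+2}}{(\ell+1)!}\int_1^{16}v^{s-1}(1-vx)_+^{\ell+1}dv.
\]
The function $\psi_s$ vanishes on $[1,\infty)$, and $D:=\|\psi_s\|_{C^\ell}\lesssim|s|(1+|s|)^{\ell+1}$. Apply Lemma~\ref{lem:local} with $r=2^{-k}$, and split each coefficient evenly between the two factors. We obtain, for $\zeta\ne\zeta'$,
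\[
\kappa_s=\sum_{k,j}a_{k,j}(\zeta,\xi)\,a'_{k,j}(\zeta',\xi').
\]
Each $a_{k,j}$ vanishes unless $\zeta$ lies in a set $E_{k,j}$ with $\sigma(E_{k,j})\lesssim4^{-kn}$, and $\sum_j|a_{k,j}|^2\lesssim D(4^k\xi)^{2\varepsilon}$. The same holds for the $a'_{k,j}$.

Define $A[a]$ by $\ip{A[a]h}{h'}=\int a\ip{\widehat h}{\widehat{h'}}d\fm$. The two identities in \eqref{eq:planch} together give
\[
\int_{E_{k,j}\times(0,\infty)}\big(1+(4^k\xi)^n\big)\|\widehat{h'}\|^2d\fm\lesssim\big(1+4^{kn}\sigma(E_{k,j})\big)\|h'\|^2\lesssim\|h'\|^2.
\]
By the Cauchy--Schwarz inequality with this weight,
\[
\sum_{k,j}\|A[a_{k,j}]h\|^2\lesssim D\int_\Omega\sum_k\frac{(4^k\xi)^{2\varepsilon}}{1+(4^k\xi)^n}\|\widehat h\|^2d\fm\lesssim\frac D\varepsilon\|h\|^2.
\]
This bound is unchanged if $a_{k,j}$ is replaced by $a'_{k,j}$, or by the conjugate or the modulus of either. Therefore $S\mapsto\sum_{k,j}A[\overline{a_{k,j}}]^*SA[a'_{k,j}]$ has norm $\lesssim D/\varepsilon$. Its kernel is $v_s$; the bound for the moduli justifies exchanging the sum and the integrals. Lemma~\ref{lem:vs} and Stirling's estimate now give (2) for $\Re s\le n/4$. For $n/4\le\Re s\le n/2$, use (1) and apply the three lines theorem to $\Gamma(1+s)^2(1+s)^{-C}\phi_s$.
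\medskip

\noindent(3) The factor $(\xi\xi')^{i\tau}$ acts by left and right multiplication by unitaries, so the bound is Proposition~\ref{prop:singular}. The group law and the formula for the kernel follow from the definitions. For $S$ of finite rank, $U(\tau)S$ is continuous in $\cS^2$ by dominated convergence. It is locally bounded in every $\cS^{p_1}$ with $1<p_1<\infty$, hence continuous in $\cS^p$. Strong continuity follows by density.
\end{proof}

\subsection{Powers of $X$}
Fix $\varepsilon_0=\min\{1/4,(\nu-n)/2\}$, and write $\tau=\Im t$.

\begin{proposition}\label{prop:powers}
For $0\le\Re t\le\varepsilon_0$,
\[
\|X^{-t}-r_0(t)\phi_t\|_{(\infty)}\lesssim|t|^2(1+|\tau|)^Ce^{\pi|\tau|}.
\]
\end{proposition}

\begin{proof}
For $\Re t>n/2$, the spherical inversion formula \cite{K84} for $X^{-t}$ reads
\begin{equation}\label{eq:inversion}
X^{-t}=\frac1{4\pi i\,\Gamma(t)^2}\int_{\Re s=n/2}\Gamma(t-s)\Gamma(t-n+s)\rho(s)\phi_s\,ds,\qquad\rho(s)=\frac{\Gamma(s)^2\Gamma(n-s)^2}{\Gamma(n)\Gamma(2s-n)\Gamma(n-2s)}.
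\end{equation}
(To check the constants, expand $\phi_s$ in powers of $1-X$ and apply the classical integral
\[
\frac1{2\pi}\int_0^\infty\Big|\frac{\Gamma(a+iy)\Gamma(b+iy)\Gamma(c+iy)}{\Gamma(2iy)}\Big|^2dy=\Gamma(a+b)\Gamma(a+c)\Gamma(b+c)
\]
with $a=t-n/2$, $b=n/2+k$ and $c=n/2$.) The function $\rho(s)=\rho(n-s)$ is holomorphic in $0<\Re s<n$ and grows polynomially.

For $\Re t>n$ move the line of integration to $\Re s=1/2$. Then continue analytically in $t$, with $\tau\neq0$, to $0\le\Re t\le\varepsilon_0$. The poles that cross the line are $s=t$ and $s=n-t-k$ for $0\le k\le n-1$. Collecting their residues, we find
\begin{equation}\label{eq:residues}
X^{-t}=r_0(t)\phi_t+\frac12\sum_{k=1}^{n-1}r_k(t)\phi_{t+k}+\frac1{4\pi i\,\Gamma(t)^2}\int_{\Re s=1/2}\Gamma(t-s)\Gamma(t-n+s)\rho(s)\phi_s\,ds,
\end{equation}
where
\[
r_k(t)=\frac{(-1)^k\Gamma(2t+k-n)\rho(t+k)}{k!\,\Gamma(t)^2}=\frac{(t)_k^2\,(n-2t-2k)\,\Gamma(n-t-k)^2}{k!\,\Gamma(n)\,\Gamma(n-2t-k+1)}.
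\]
For $k=0$ this agrees with Lemma~\ref{lem:vs}. By continuity, \eqref{eq:residues} also holds for $\tau=0$. For $1\le k\le n-1$ we have $|r_k(t)|\lesssim|t|^2(1+|\tau|)^C$. So Proposition~\ref{prop:spherical}(2), together with $\phi_s=\phi_{n-s}$, bounds the finite sum as required.

Since $|\Gamma(t)|^{-2}\lesssim|t|^2(1+|\tau|)^Ce^{\pi|\tau|}$, it remains to bound the norm of the integral by $(1+|\tau|)^C$. Let $T=2|\tau|+2$ and $y=\Im s$. Keep the part $|y|\le T$ of the contour. Move the two tails back to $\Re s=n/2$, joining them by horizontal segments. No pole is crossed, and all poles are at distance at least $1/4$ from the new contour. On its bounded part,
\[
|\Gamma(t-s)\Gamma(t-n+s)|\lesssim T^Ce^{-\pi\max(|\tau|,|y|)},
\]
so the integrand has norm $\lesssim T^C$ by Proposition~\ref{prop:spherical}(2). On the tails, Proposition~\ref{prop:spherical}(1) bounds its norm by a constant times
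\[
|y|^{2\Re t-n-1}e^{-\pi|y|}\cdot|y|^{2n-1}\cdot|y|^{n+1-2\nu}e^{\pi|y|}=|y|^{-1-2(\nu-n-\Re t)}.
\]
This is integrable because $\varepsilon_0<\nu-n$.
\end{proof}

\begin{corollary}\label{cor:M}
The kernels $M_t$ of \eqref{eq:mellin} satisfy the following.
\begin{enumerate}
\item $\|M_t\|_{(\infty)}\lesssim e^{-|\tau|}/\Re t$ for $0<\Re t\le\varepsilon_0$.
\item Let $1<p<\infty$. Then $\|M_{i\tau}\|_{(p)}\lesssim e^{-|\tau|}$ for $|\tau|\ge1$, and $\|M_{i\tau}-v_{i\tau}/(i\tau)\|_{(p)}\lesssim1$ for $0<|\tau|\le1$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $|\Gamma(t)\Gamma(\nu-t)^2|\lesssim|t|^{-1}(1+|\tau|)^Ce^{-3\pi|\tau|/2}$, and $\pi/2>1$. So (1) follows from Propositions~\ref{prop:spherical}(2) and~\ref{prop:powers}. For (2), use Proposition~\ref{prop:spherical}(3) and Lemma~\ref{lem:vs} in place of Proposition~\ref{prop:spherical}(2). Near $\tau=0$ the total coefficient of $v_{i\tau}$ is $(i\tau)^{-1}+O(1)$.
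\end{proof}

\section{Norms of $Q_\alpha$ and of its means}\label{sec:norms}

With $R=\log N$, definition \eqref{eq:riesz} can be written as
\begin{equation}\label{eq:riesz2}
\Sigma_N^\delta=\int Q_{\lfloor e^u\rfloor}\,dw_R^\delta(u),\qquad dw_R^\delta(u)=\frac\delta R\Big(1-\frac uR\Big)^{\delta-1}1_{(0,R)}(u)\,du.
\end{equation}
Each $w_R^\delta$ is a probability measure. We let $w_R^0$ be the unit mass at $R$.

\subsection{Reduction to the kernels $\theta_u$}

\begin{lemma}\label{lem:reduce}
For all $u\in\R$, $\|\theta_u\|_{(\infty)}\lesssim e^{\varepsilon_0u}$. If $\alpha\ge1$, $u\ge0$ and $|\alpha-e^u|\le1$, then $\|f_{Q_\alpha}-\theta_u\|_{(\infty)}\lesssim\alpha^{-1/4}$.
\end{lemma}

\begin{proof}
Use \eqref{eq:mellin} and Corollary~\ref{cor:M}(1) on the line $\Re t=\varepsilon_0$. The first claim is immediate. By Lemma~\ref{lem:kernelQ}, $f_{Q_\alpha}$ is given by the same integral with $e^{ut}$ replaced by $a_\alpha\int y^td\gamma_\alpha(y)$. We have $|x^t-1|\lesssim(1+|t|)|x-1|$ for $x>0$, and $\gamma_\alpha$ has mean and variance $\alpha$. Hence the two factors differ by $O((1+|t|)\alpha^{\varepsilon_0-1/2})$.
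\end{proof}

\subsection{A Hankel matrix}
Let $h=1_{[0,1/2)}-1_{[1/2,1)}$ be the Haar function, and set
\[
\beta(v)=\iint h(x)h(x')\,\Theta\big(e^v(x-x')^2/4\big)\,dx\,dx'.
\]
This function is continuous. It is strictly positive, since $\Theta(cx^2)$ is an average of Gaussians. By \eqref{eq:Theta} and $\int h=0$, we have $\beta(v)\lesssim e^{-|v|/2}$.

\begin{proposition}\label{prop:hankel}
Let $w$ be a probability measure on $\R$, let $f=\int\theta_u\,dw(u)$, and let $L\ge4$ be an integer. Then
\[
\Big\|\Big(\int\beta\big((i+j)\log2-u\big)\,dw(u)\Big)_{L/4\le i,j\le3L/4}\Big\|_1\lesssim1+\|f\|_{(\infty)}.
\]
\end{proposition}

\begin{proof}
Identify the disc $\B^1\times\{0\}\subseteq\B^n$ with the upper half-plane, where
\[
X\big((x,y),(x',y')\big)=\frac{(x-x')^2+(y+y')^2}{4yy'}.
\]
Let $\mathscr I$ be the set of dyadic intervals $D\subseteq[0,1)$ with $2^{-2L}\le|D|\le1/2$. For each $D$ choose two independent uniformly distributed points of $D\times\{|D|\}$, one for the rows and one for the columns. Every Bergman ball of radius one contains boundedly many of these points. Apply Lemma~\ref{lem:restrict} and take expectations. It follows that
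\[
\bar f(D,D')=\frac1{|D||D'|}\int_D\int_{D'}f\big((x,|D|),(x',|D'|)\big)\,dx'dx
\]
is a Schur multiplier of norm $\lesssim\|f\|_{(\infty)}$, and by duality also on the trace class. Since $\sum_D|D|=2L$, the matrix $Z=(|D|^{1/2}\bar f(D,D')|D'|^{1/2})$ satisfies $\|Z\|_1\lesssim L\|f\|_{(\infty)}$.

Let $I\subseteq[0,1)$ be dyadic with $|I|>2^{-L}$, and let $h_I$ be its $L^2$-normalized Haar function. For $1\le i\le L$ define $h_{I,i}\in\ell^2(\mathscr I)$ to have entry $|D|^{1/2}h_I|_D$ when $|D|=2^{-i}|I|$, and $0$ otherwise. These vectors are orthonormal. By translation and dilation invariance, $\ip{Zh_{I,j}}{h_{I,i}}=|I|\,H_{ij}$, where
\[
H_{ij}=\iint h(x)h(x')f\big((x,2^{-i}),(x',2^{-j})\big)\,dx\,dx'.
\]
Compressing $Z$ to the diagonal blocks indexed by $I$ gives $\|Z\|_1\ge\sum_I|I|\,\|H\|_1=L\|H\|_1$. Thus $\|H\|_1\lesssim\|f\|_{(\infty)}$.

Finally, by \eqref{eq:Theta}, deleting the term $(y+y')^2$ from $X$ changes $\theta_u$ by at most $\min\{1,(y+y')^2/(x-x')^2\}$. Therefore
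\[
H_{ij}=\int\beta\big((i+j)\log2-u\big)\,dw(u)+O(2^{-\min(i,j)}).
\]
For $L/4\le i,j\le3L/4$ the error matrix has trace norm $O(L^22^{-L/4})=O(1)$.
\end{proof}

\subsection{The sharp estimates}

\begin{theorem}\label{theo:norms}
Let $\alpha\ge3$, $N\ge16$ and $\delta>0$.
\begin{enumerate}
\item On each of $\cB$, $\cC^\infty$ and $\cS^1$,
\[
\|Q_\alpha\|\asymp\log\alpha,\qquad\|\Sigma_N^\delta\|\asymp\begin{cases}(\log N)^{1-\delta},&0<\delta<1,\\ \log\log N,&\delta=1,\\ 1,&\delta>1.\end{cases}
\]
\item For $1<p<\infty$, $\ \sup_{\alpha\ge3}\|Q_\alpha\|_{\cS^p\to\cS^p}<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The three norms agree, by Lemma~\ref{lem:norm} and weak$^*$ continuity. They are at least $1$, because the identity is fixed. Put $f_R^\delta=\int\theta_u\,dw_R^\delta(u)$. By Lemma~\ref{lem:reduce}, the kernels of $Q_{e^R}$ and $\Sigma_N^\delta$ differ from $f_R^0$ and $f_R^\delta$ by $O(1)$ in norm. So we estimate $\|f_R^\delta\|_{(\infty)}$ for $\delta\ge0$ and $R\ge1$.

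For the upper bound with $\delta>0$, extend the density of $w_R^\delta$ to $(-\infty,R)$ by the same formula. By Lemma~\ref{lem:reduce}, this changes $f_R^\delta$ by $O(1)$. By \eqref{eq:mellin}, the new kernel is
\[
\frac{\Gamma(\delta+1)}{2\pi i}\int_{\Re t=\varepsilon_0/R}(Rt)^{-\delta}e^{Rt}M_t\,dt.
\]
For $\delta=0$ this expression is $f_R^0$ itself. By Corollary~\ref{cor:M}(1), its norm is
\[
\lesssim R\int_\R(1+R|\tau|)^{-\delta}e^{-|\tau|}d\tau=2\int_0^\infty(1+y)^{-\delta}e^{-y/R}dy.
\]
This is $O(R^{1-\delta})$, $O(\log(1+R))$ or $O(1)$, according as $\delta<1$, $\delta=1$ or $\delta>1$.

For the lower bound we may assume that $R$ is large. Apply Proposition~\ref{prop:hankel} with $L=\lfloor R/\log2\rfloor$. The trace norm dominates the sum of the entries with $i+j=L$, and $\beta\ge c$ on $[-1,1]$. So for every probability measure $w$,
\begin{equation}\label{eq:lower}
\Big\|\int\theta_u\,dw(u)\Big\|_{(\infty)}\ge cR\,w([R-1,R])-C.
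\end{equation}
Since $w_R^\delta([R-1,R])=R^{-\delta}$, this settles $0\le\delta<1$. For $\delta=1$, the entry of the Hankel matrix with $i+j=k\ge L/2$ is
\[
\frac1R\Big(\int\beta\Big)1_{k\le L}+O\Big(\frac{2^{-|k-L|/2}+2^{-k/2}}R\Big).
\]
Each antidiagonal matrix of ones has trace norm at most $L$, so the errors contribute $O(1)$. A triangular matrix of ones of size $\asymp L$ has trace norm $\asymp L\log L$. Hence $\|f_R^1\|_{(\infty)}\ge c\log R-C$.
\medskip

\noindent(2) By Lemmas~\ref{lem:norm} and~\ref{lem:reduce}, it suffices to bound $\|\theta_u\|_{(p)}$ uniformly in $u$. Move the contour in \eqref{eq:mellin} to the imaginary axis. The pole at $0$ has residue $1$, so pointwise
\[
\theta_u=\frac12+\lim_{\eta\to0}\frac1{2\pi}\int_{|\tau|>\eta}e^{iu\tau}M_{i\tau}\,d\tau.
\]
The constant $1$ is the kernel of the identity map. By Corollary~\ref{cor:M}(2) and Proposition~\ref{prop:spherical}(3), it remains to bound
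\[
W(S)=\int_{\eta<|\tau|<1}U_u(\tau)S\,\frac{d\tau}\tau,\qquad U_u(\tau)=e^{iu\tau}U(\tau),
\]
on $\cS^p(L^2(\Omega,\fm;\cF))$, uniformly in $\eta$ and $u$. We use the transference argument of \cite{BGM86,M99}. Let $F(y)=1_{[-2,2]}(y)U_u(-y)S$. For $|x|\le1$ the group law gives
\[
W(S)=U_u(x)\int_{\eta<|\tau|<1}F(x-\tau)\,\frac{d\tau}\tau.
\]
The truncated Hilbert transforms are uniformly bounded on $L^2(\R;\cS^p)$, because $\cS^p$ is a UMD space for $1<p<\infty$ \cite[Chapter 5]{HNVW16}. Taking $L^2$ norms in $x\in[-1,1]$, we get $\|W(S)\|_p\lesssim\|F\|_{L^2(\R;\cS^p)}\lesssim\|S\|_p$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:lower} also applies to the ordinary Ces\`aro means of $(Q_m)$ of any order, since they give weight bounded below to the indices $N/e\le m\le N$. Their norms are therefore $\gtrsim\log N$. This is the reason for averaging on a logarithmic scale.
\end{remark}

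\section{Approximation by Toeplitz operators}\label{sec:approx}

We now combine Theorem~\ref{theo:norms} with convergence on the domain of $\Delta$. Smoothness is measured by
\[
\omega(S,h)=\inf\{\|S-A\|+h\|\Delta A\|\mid A\in\Dom\Delta\},\qquad h>0.
\]
Clearly $\omega(S,h)\to0$ as $h\to0$ if and only if $S\in\overline{\Dom\Delta}$.

\subsection{Smooth operators}

\begin{lemma}\label{lem:jackson}
Let $p\in\{1,\infty\}$, $A\in\Dom\Delta$ and $\Delta A\in\cS^p$. Then, for $\alpha\ge3$,
\[
\|Q_\alpha A-A\|_p\lesssim\frac{\log\alpha}\alpha\|\Delta A\|_p.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(2),
\[
Q_\alpha A-Q_{\alpha+k}A=\sum_{j=0}^{k-1}\frac{Q_{\alpha+j}\Delta A}{(\mu+j)(\mu+j-n)}.
\]
By Theorem~\ref{theo:norms}, the right side converges in $\cS^p$ as $k\to\infty$ and obeys the stated bound. By Lemma~\ref{lem:basic}(1), $B(Q_{\alpha+k}A)\to B(A)$ pointwise. So the limit is $Q_\alpha A-A$.
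\end{proof}

The next lemma uses kernel localization in the manner of \cite{IMW15,X15}.

\begin{lemma}\label{lem:products}
\begin{enumerate}
\item Each $R_{z,w}$ lies in $\Dom\Delta$, and $\Delta R_{z,w}$ has finite rank.
\item There is $\gamma=\gamma(n,\nu)>0$ such that $\omega(S,h)=O(h^\gamma)$ as $h\to0$, whenever $S$ is a finite sum of finite products of Toeplitz operators with bounded symbols.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Polarizing \eqref{eq:lapX} with $t=\nu$ gives $\Delta R_{z,w}=\nu(\nu-n)R_{z,w}-\nu^2Z_{z,w}$, where $Z_{z,w}$ is the finite-rank operator with
\[
\ip{Z_{z,w}K_y}{K_x}=\frac{(1-\ip wz)(1-\ip xy)}{\|K_z\|\|K_w\|(1-\ip xz)^{\nu+1}(1-\ip wy)^{\nu+1}}.
\]

\noindent(2) The triangle inequality gives $X(x,y)\le16X(x,z)X(z,w)X(w,y)$. Hence
\begin{equation}\label{eq:lapR}
|\ip{(\Delta R_{z,w})k_y}{k_x}|\lesssim X(z,w)\,X(x,z)^{-\nu/2}X(w,y)^{-\nu/2}.
\end{equation}
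The Forelli--Rudin estimate \cite[Proposition 1.4.10]{R80} says that $X^{-a}*X^{-b}\le C_{a,b}X^{-b}$ if $a>b>0$ and $a+b>n$. Fix $n/2<b'<b<\nu/2$. By the Schur test with $X(\cdot,0)^{-n/2}$, the kernel $X^{-b'}$ is bounded on $L^2(\lambda)$. So for $|F|\le X^{-b'}$ the operator
\[
\Op(F)=c_\nu^2\iint F(z,w)R_{z,w}\,d\lambda(z)d\lambda(w)
\]
has norm $\lesssim1$.

From here on, constants may depend on $S$. Put $F(z,w)=\ip{Sk_w}{k_z}$, so that $S=\Op(F)$. Multiplying $S$ on the left by $T_a$ replaces $F$ by a kernel dominated by $c_\nu\|a\|_\infty X^{-\nu/2}*|F|$. By induction, starting from the identity, $|F|\lesssim X^{-b}$.

For $L\ge1$ let $A=\Op(F1_{X\le L})$. Then $\|S-A\|\lesssim L^{b'-b}$. Next consider
\[
F_1(x,y)=c_\nu^2\iint_{X\le L}F(z,w)\ip{(\Delta R_{z,w})k_y}{k_x}\,d\lambda(z)d\lambda(w).
\]
By \eqref{eq:lapR}, $|F_1|\lesssim L\,X^{-\nu/2}*X^{-b}*X^{-\nu/2}\lesssim LX^{-b}$. The integral converges locally uniformly, so $\|K_x\|\|K_y\|F_1(x,y)$ is holomorphic in $x$ and antiholomorphic in $y$, and $F_1(x,x)=\Delta B(A)(x)$. As $X^{-b}$ is square integrable in each variable, the reproducing formula gives $\ip{\Op(F_1)k_y}{k_x}=F_1(x,y)$. Thus $\Delta A=\Op(F_1)$ has norm $\lesssim L$. We conclude that $\omega(S,h)\lesssim L^{b'-b}+hL$, and we take $L=h^{-1/2}$.
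\end{proof}

\subsection{Approximation in Schatten classes}

\begin{theorem}\label{theo:schatten}
\begin{enumerate}
\item If $1<p<\infty$, then $\|T_{\Ber_\alpha(S)}-S\|_p\to0$ as $\alpha\to\infty$, for every $S\in\cS^p$.
\item If $p=1$ or $p=\infty$, then $\sup_m\|T_{\Ber_m(S)}\|_p=\infty$ for some $S\in\cC^p$.
\item We have $\|\Sigma_N^\delta(S)-S\|_1\to0$ for every $S\in\cS^1$ if and only if $\delta>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:jackson} and~\ref{lem:products}(1), $Q_\alpha A\to A$ in trace norm for $A$ in the span of the $R_{z,w}$. The same is true of $\Sigma_N^\delta A$, since the weights in \eqref{eq:riesz} are positive, sum to $1$, and individually tend to $0$. This span is dense in each $\cC^p$. The three statements now follow from Theorem~\ref{theo:norms} and the uniform boundedness principle.
\end{proof}

The case $p=\infty$, $n=1$, $\nu=2$ of statement (2) is the theorem of \cite{MO26}.

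\subsection{A description of the Toeplitz algebra}

\begin{theorem}\label{theo:main}
Let $n\ge1$, $\nu>n$ and $\delta>1$. With limits and closures taken in the operator norm, the Toeplitz algebra on $\cA$ is given by
\begin{align*}
\toep&=\{S\in\cB\mid\Sigma_N^\delta(S)\to S\text{ as }N\to\infty\}\\
&=\overline{\Dom\Delta}\\
&=\{S\in\cB\mid\omega(S,h)\to0\text{ as }h\to0\}\\
&=\overline{\{T_a\mid a\in L^\infty(\B^n)\}}.
\end{align*}
If $0<\delta\le1$, there is a compact operator $S\in\toep$ with $\sup_N\|\Sigma_N^\delta(S)\|=\infty$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:products}(2), $\toep\subseteq\overline{\Dom\Delta}$. By Lemma~\ref{lem:jackson}, $Q_mS\to S$ for $S\in\Dom\Delta$, and hence $\Sigma_N^\delta S\to S$. For $\delta>1$ the means are uniformly bounded by Theorem~\ref{theo:norms}, so this convergence extends to $\overline{\Dom\Delta}$. Each $\Sigma_N^\delta S$ is a Toeplitz operator with bounded symbol. Therefore
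\[
\toep\subseteq\overline{\Dom\Delta}\subseteq\{S\mid\Sigma_N^\delta S\to S\}\subseteq\overline{\{T_a\mid a\in L^\infty(\B^n)\}}\subseteq\toep.
\]
The compact operators lie in $\overline{\Dom\Delta}$ by Lemma~\ref{lem:products}(1). The last assertion thus follows from Theorem~\ref{theo:norms} and the uniform boundedness principle.
\end{proof}

For the unweighted space, the density of Toeplitz operators contained in this theorem is Xia's result \cite{X15}. It was not used in the proof.

\subsection{A Dini--Lipschitz test}

\begin{theorem}\label{theo:dini}
For $S\in\cB$ and $\alpha\ge3$,
\[
\|T_{\Ber_\alpha(S)}-S\|\lesssim\omega(S,1/\alpha)\log\alpha.
\]
In particular, $T_{\Ber_\alpha(S)}\to S$ in norm if $\omega(S,h)=o(1/\log(1/h))$. For finite sums of finite products of Toeplitz operators with bounded symbols, the error is $O(\alpha^{-\gamma}\log\alpha)$. The condition cannot be weakened to $\omega(S,h)=O(1/\log(1/h))$, even for compact $S$.
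\end{theorem}

\begin{proof}
For $A\in\Dom\Delta$ write $Q_\alpha S-S=Q_\alpha(S-A)-(S-A)+(Q_\alpha A-A)$. Theorem~\ref{theo:norms} and Lemma~\ref{lem:jackson} give the inequality, and Lemma~\ref{lem:products}(2) gives the rate.

For sharpness we use a gliding hump. For large $m$ choose a compact $A_m$ with $\|A_m\|\le1$ and $\|Q_mA_m\|\ge c\log m$. By \eqref{eq:riesz2},
\[
V_m=\tfrac12\big(25\,\Sigma_{m^5}^2-32\,\Sigma_{m^4}^2+9\,\Sigma_{m^3}^2\big)
\]
is the average of $Q_{\lfloor e^u\rfloor}$ against a tent function on $[3\log m,5\log m]$. It is thus a convex combination of the $Q_j$ with $m^3\le j\le m^5$, and $\|V_m\|\lesssim1$. Put $S_m=V_mA_m$. Lemma~\ref{lem:basic}(2) gives $\|\Delta Q_jA_m\|\lesssim j^2\log j$, so $\|\Delta S_m\|\lesssim m^{11}$. By Lemma~\ref{lem:jackson},
\[
\|Q_mS_m-Q_mA_m\|=\|V_mQ_mA_m-Q_mA_m\|\lesssim m^{-3}\log m\cdot m^2\log m\to0.
\]
Choose $m_k$ with $\log m_{k+1}\ge2^k\log m_k$, and let $S=\sum_kS_{m_k}/\log m_k$. This operator is compact. Comparing it with the partial sum over $m_k\le h^{-1/12}$ gives $\omega(S,h)\lesssim1/\log(1/h)$.

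In $Q_{m_k}S-S$, the $k$th term has norm at least $c-o(1)$. The later terms contribute $O(2^{-k})$, by Theorem~\ref{theo:norms}. The earlier terms contribute $O(m_{k-1}^{11}m_k^{-1}\log m_k)=o(1)$, by Lemma~\ref{lem:jackson}. Hence $Q_{m_k}S\not\to S$.
\end{proof}

\subsection{Domains of higher rank}
The means $\Sigma_N^\delta$ have the form $S\mapsto T_{S*\Psi}$ with $\Psi$ radial and of trace class. Such maps make sense on any bounded symmetric domain \cite{DDO26}.

Recall that a discrete group $\Gamma$ has the \emph{weak Haagerup property} if there is a net of functions $u_k\in c_0(\Gamma)$, tending to $1$ pointwise, such that the Schur multipliers $u_k(y^{-1}x)$ are uniformly bounded. A connected simple Lie group of real rank at least two fails the corresponding property \cite[Theorem B]{HK15}, and so does each of its lattices \cite{Kn16}.

\begin{theorem}\label{theo:rank}
Consider a standard weighted Bergman space on an irreducible bounded symmetric domain of rank at least two. For every sequence $(\Psi_k)$ of radial trace-class operators, there is a compact operator $S$ such that $T_{S*\Psi_k}$ does not converge to $S$ in norm.
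\end{theorem}

\begin{proof}
Suppose that $\Lambda_k(S)=T_{S*\Psi_k}\to S$ for all compact $S$. Then the $\Lambda_k$ are uniformly bounded on the compact operators. Their kernels $f_k$ are invariant under the identity component $G$ of the automorphism group, and they tend to $1$ pointwise. Since $|R_{z,0}*\Psi_k|\le\|\Psi_k\|$,
\[
|f_k(z,0)|\le C\|\Psi_k\|\int|\ip{k_0}{k_x}|\,|\ip{k_x}{k_z}|\,d\lambda(x),
\]
where $\lambda$ is the invariant measure. The right side is a convolution of two functions in $L^2(G)$, so it vanishes at infinity.

The group $G$ is simple, of real rank at least two. Let $\Gamma$ be a lattice in $G$, and put $u_k(x)=f_k(x\cdot0,0)$ for $x\in\Gamma$. Then $u_k\in c_0(\Gamma)$ and $u_k\to1$. The proof of Lemma~\ref{lem:restrict} applies unchanged to finite subfamilies of $(x\cdot0)_{x\in\Gamma}$, with a fixed $b$. So the Schur multipliers $u_k(y^{-1}x)=f_k(x\cdot0,y\cdot0)$ are uniformly bounded. Thus $\Gamma$ has the weak Haagerup property, a contradiction.
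\end{proof}

\subsection{Discussion}
On the ball, the range of $p$, the summability order, the growth of the norms and the Dini--Lipschitz condition obtained above are all best possible. Among irreducible bounded symmetric domains, only the ball admits an approximation $T_{S*\Psi_k}\to S$ on its whole Toeplitz algebra. We have not determined the asymptotic constant in $\|Q_\alpha\|\asymp\log\alpha$, the sharp dependence on $p$ in Theorem~\ref{theo:norms}(2), or the range of $p$ for which Theorem~\ref{theo:schatten}(1) survives in higher rank.

\appendix
\section{Schur multipliers on the sphere}\label{sec:schur}

The function $d(\zeta,\zeta')=|1-\ip\zeta{\zeta'}|^{1/2}$ is a metric on $\Sph$. Its balls satisfy $\sigma(B(\eta,r))\asymp r^{2n}$ for $r\le2$ \cite[Section 5.1]{R80}, and $|\zeta-\zeta'|\le\sqrt2\,d(\zeta,\zeta')$. Lipschitz constants below refer to $d$, and $\ell=2n+2$.

\subsection{A local expansion}

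\begin{lemma}\label{lem:local}
Let $\psi\in C^\ell[0,\infty)$ vanish on $[1,\infty)$. Let $r>0$ and $r_0=\min(r,2)$. There are balls $B_i=B(\eta_i,3r)$ of bounded overlap and a partition of unity $(\chi_i)$ on $\Sph$ such that
\[
\chi_i(\zeta)\,\psi\big(d(\zeta,\zeta')^4/r^4\big)=\sum_{l\in\Z^{4n}}c_l\,u_{i,l}(\zeta)\,u'_{i,l}(\zeta'),\qquad\sum_l(1+|l|)|c_l|\lesssim\|\psi\|_{C^\ell}.
\]
The functions $u_{i,l}$ and $u'_{i,l}$ vanish outside $B_i$, are bounded by $1$, and have Lipschitz constants $\lesssim(1+|l|)/r_0$.
\end{lemma}

\begin{proof}
Take a maximal $r/2$-separated set $\{\eta_i\}$, and a partition of unity $\chi_i$ subordinate to the balls $B(\eta_i,r)$. Take also cutoffs $0\le\chi_i'\le1$ that equal $1$ on $B(\eta_i,2r)$ and vanish outside $B_i$. All of these can be chosen with Lipschitz constants $\lesssim1/r_0$. For $\eta=\eta_i$ put
\[
Y(\zeta)=(Y_1,Y_2)=\Big(\frac{1-\ip\zeta\eta}{r_0^2},\ \frac{\zeta-\ip\zeta\eta\eta}{r_0}\Big)\in\C\times\eta^\perp\cong\C^n.
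\]
On $B_i$ we have $|Y_1|\le9$ and $|Y_2|^2\le2|Y_1|$. Moreover, $Y$ has Lipschitz constant $\lesssim1/r_0$ there, because
\[
|\ip{\zeta-\zeta'}\eta|\le d(\zeta,\zeta')^2+2d(\zeta,\zeta')d(\zeta',\eta).
\]
Writing $Y'=Y(\zeta')$, we have
\[
r_0^{-2}(1-\ip\zeta{\zeta'})=Y_1+\overline{Y_1'}-r_0^2Y_1\overline{Y_1'}-\ip{Y_2}{Y_2'}.
\]
So on $B_i\times B_i$, the kernel $\psi(d^4/r^4)$ is a function of $(Y,Y')$ on a fixed compact subset of $\R^{4n}$. This function does not depend on $i$, and its $C^\ell$ norm is $\lesssim\|\psi\|_{C^\ell}$. Cut it off smoothly and expand it in a Fourier series on a fixed cube. Since $\ell>2n+1$, the coefficients satisfy the stated bound. Each character is a function of $Y$ times a function of $Y'$. Multiplying these two factors by $\chi_i$ and $\chi_i'$ gives $u_{i,l}$ and $u'_{i,l}$.
\end{proof}

\subsection{Imaginary powers of the distance}
We use three known results.

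\begin{enumerate}
\item[(a)] \emph{Adjacent dyadic systems} \cite[Section 4]{HyK12}. There are $\varrho\in(0,1)$ and finitely many systems $\mathscr Q=(\mathscr Q_j)_{j\in\Z}$ of nested partitions of $\Sph$ with the following properties. Each cube in $\mathscr Q_j$ has diameter $\lesssim\varrho^j$ and contains a ball of radius $\gtrsim\varrho^j$. Each ball of radius $r$ lies in a cube of $\mathscr Q_j$, for one of the systems and some $j$ with $\varrho^j\asymp r$.
\item[(b)] \emph{Finite restrictions} \cite[Theorem 1.19]{LS11}. The completely bounded $\cS^p$ norm of a continuous Schur multiplier on $\Sph$ is the supremum of those of its restrictions to finite sets.
\item[(c)] \emph{Interpolation} \cite{Mu03}. For a filtration of a matrix algebra, martingale $\mathrm{BMO}$ satisfies $[\mathrm{BMO},L^2]_{2/p}=L^p$ for $2<p<\infty$, with constants depending only on $p$.
\end{enumerate}

\begin{proposition}\label{prop:singular}
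Let $1<p<\infty$, and let $\mathcal H$ be a separable Hilbert space. The Schur multiplier with symbol $|1-\ip\zeta{\zeta'}|^{-2i\tau}$ has norm $\lesssim(1+|\tau|)^\ell$ on $\cS^p(L^2(\Sph;\mathcal H))$.
\end{proposition}

\begin{proof}
The case $p=2$ is trivial, so by duality we assume $p>2$. Let $\chi$ be smooth, equal to $1$ on $[0,1/4]$ and to $0$ on $[1,\infty)$. Put $\psi(x)=x^{-i\tau}(\chi(x)-\chi(16x))$, so that $D:=\|\psi\|_{C^\ell}\lesssim(1+|\tau|)^\ell$. Off the diagonal, the symbol equals
\[
\sum_{k\ge-1}16^{ik\tau}\psi(16^kd^4).
\]
By dominated convergence in $\cS^2$, it suffices to bound the partial sums uniformly. These are continuous and vanish on the diagonal.

Split the $k$th term into the pieces given by Lemma~\ref{lem:local} with $r=2^{-k}$. By (a), assign each piece to a cube $J\supseteq B_i$ of generation $j(J)$, with $\varrho^{j(J)}\asymp2^{-k}$. Each cube receives boundedly many pieces. Their sum $\varkappa_J$ is supported in $J\times J$. We may treat one system $\mathscr Q$ at a time, so let $\varkappa=\sum_{J\in\mathscr Q}\varkappa_J$. Note that $\sum_J|\varkappa_J|\le\sum_k|\psi(16^kd^4)|\lesssim1$. In particular, $\varkappa$ is bounded on $\cS^2$.

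By (b), we may work with matrices indexed by a finite subset of $\Sph$, with matrix entries of any fixed size. Let $E_j(Z)=\sum_{I\in\mathscr Q_j}1_IZ1_I$. As $j$ decreases, these are the conditional expectations of an increasing filtration. Let $Z$ be the Schur product of $\varkappa$ with a matrix $S$ of norm one. Its diagonal vanishes, and its column $\mathrm{BMO}$ norm is
\[
\sup_j\big\|E_j\big(|Z-E_{j+1}Z|^2\big)\big\|^{1/2}=\sup_j\max_{I\in\mathscr Q_j}\|(Z-E_{j+1}Z)1_I\|\lesssim\sup_I\|1_{I^c}Z1_I\|.
\]
The last step holds because each cube has boundedly many children.

Fix $I\in\mathscr Q_j$ and $\zeta_I\in I$. For $\zeta\notin I$ and $\zeta'\in I$, only the cubes $J\supseteq I$ with $j(J)<j$ contribute to $\varkappa(\zeta,\zeta')$, and there is one in each generation. Summing over these cubes,
\[
\varkappa(\zeta,\zeta')=\sum_J\varkappa_J(\zeta,\zeta_I)+\sum_J\big(\varkappa_J(\zeta,\zeta')-\varkappa_J(\zeta,\zeta_I)\big).
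\]
The first sum is a bounded function of $\zeta$ alone. By Lemma~\ref{lem:local}, the $J$th term of the second sum has Schur multiplier norm $\lesssim D\varrho^{\,j-j(J)}$ on $\Sph\times I$. Hence $\|1_{I^c}Z1_I\|\lesssim D$.

The row $\mathrm{BMO}$ norm is estimated in the same way, by freezing $\zeta$ instead of $\zeta'$. Thus $\varkappa$ maps $L^\infty$ to $\mathrm{BMO}$ with norm $\lesssim D$, and (c) completes the proof.
\end{proof}

\end{document}
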